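\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\tp}{tp}
\newcommand{\Mb}{\mathbb{M}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\concat}{{}^{\frown}}
\newcommand{\ind}{\mathop{\ooalign{\hfil$\mid$\hfil\cr\lower.7ex\hbox{$\smile$}\cr}}\nolimits}
\newcommand{\indi}{\ind^{\mathrm{i}}}

\begin{document}

\title{A short proof of the weave characterization of Kim's lemma for bi-invariant types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hanson showed that a theory satisfies Kim's lemma for $k$-dividing and pairs of bi-invariant types exactly when it has no $(k,1,1)$-weave of depth $\omega$. He also showed that nothing changes if one admits semi-reliably invariant types as well, or admits only heir-coheirs over models. We give a short, self-contained proof of the full theorem, for languages of any size. The required heir-coheirs are limits of a single weave along two ultrafilters on a countable tree. The ultrafilters do not depend on the theory, and the weave is built in $\omega$ steps, each an application of compactness and Zorn's lemma.
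\end{abstract}

\maketitle

\section*{Introduction}

This note gives a new proof of the main theorem of \cite{Weaves}. That theorem belongs to a search for common generalizations of NTP$_2$ and NSOP$_1$ in which variants of Kim's lemma are matched with forbidden configurations. This approach was proposed by Kruckman and Ramsey \cite{NKL}, and Hanson \cite{NCTP} carried it out for the comb tree property (CTP), a configuration due to Mutchnik \cite{Mutchnik}. The configurations of \cite{Weaves} are called weaves. Theories without them have since been studied by Kim \cite{Kim} under the name NWP.

We work in a monster model $\Mb$ of a complete theory $T$. Parameter sets and models are small, and invariant types are global. The following notions are taken from \cite{NCTP,Weaves}.

\begin{defn}\label{defn:types}
Write $c\indi_A b$ if $\tp(c/Ab)$ has a global $A$-invariant extension.
\begin{itemize}
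\item An $A$-invariant type $p$ is \emph{$A$-bi-invariant} if $b\models p\res Ac$ always implies $c\indi_A b$.
\item The \emph{semi-reliably $A$-invariant} types form the largest class $\mathcal S$ of $A$-invariant types with the following property. If $p\in\mathcal S$, and $c_0,\dots,c_{n-1}$ realize $p\res A$ and satisfy $c_i\indi_A c_{<i}$ for all $i<n$, then some member of $\mathcal S$ extends $p(y_0)\cup\dots\cup p(y_{n-1})\cup\tp(c_0\dots c_{n-1}/A)$.
\item A global type $p(y)$ is an \emph{heir-coheir} over a model $M$ if it is finitely satisfiable in $M$ and, whenever $\psi(y,z)$ is a formula over $M$ and $\psi(y,c)\in p$, there is $c'\in M$ with $\psi(y,c')\in p$.
\end{itemize}
\end{defn}

For an $A$-invariant type $p$, call $(a_0,\dots,a_{\ell-1})$ a \emph{reverse Morley sequence} of $p$ over $A$ if $a_i\models p\res Aa_{>i}$ for all $i<\ell$. Suppose $p\supseteq\tp(b/A)$. Then $\varphi(x,b)$ \emph{$k$-divides along $p$} if $\{\varphi(x,a_i):i<k\}$ is inconsistent for such a sequence of length $k$, and it \emph{divides along $p$} if this happens for some $k$. For a class $\Xc$ of invariant types, \emph{$(k,\Xc,\Xc)$--Kim's lemma} is the following statement, for all $A$ and $\varphi(x,b)$:
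\begin{itemize}
\item[] If $p,q\supseteq\tp(b/A)$ belong to $\Xc$ over $A$ and $\varphi(x,b)$ $k$-divides along $p$, then it divides along $q$.
\end{itemize}
Hanson's theorem \cite[Thm.~3.10]{Weaves}, stated in full as Theorem~\ref{thm:main} below, comes down to two implications.
\begin{itemize}
\item If this statement fails for two types, each bi-invariant or semi-reliably invariant, then $T$ has a strong $(k,1,1)$-weave of depth $\omega$ (Proposition~\ref{prop:forward}).
\item If $T$ has a $(k,1,1)$-weave of depth $\omega$, then it fails for two heir-coheirs over a model (Proposition~\ref{prop:converse}).
\end{itemize}

The second implication is the difficult one. Its prototype is \cite[Prop.~1.5]{NCTP}, which treats CTP in a countable language. There a tree of parameters is fixed, and the formulas are dealt with one at a time by shrinking a somewhere dense set of nodes. Such sets can have empty intersection at a limit stage. To handle arbitrary languages, the proof in \cite[Sec.~3]{Weaves} makes the tree part of a three-sorted structure, names the dense sets by predicates, and builds a generic transfinite chain in a category of such structures. We know of no other proof of the theorem.

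We instead keep the countable index tree fixed and \emph{choose the parameters again}, on smaller and smaller cones. A somewhere dense set contains a copy of the whole tree. So a formula that holds on a somewhere dense subset of a cone holds, in another weave, on all of that cone. The latter condition is type-definable, and therefore all formulas over a given model can be dealt with at once by Zorn's lemma. No expansion of the language, nonstandard tree, or enumeration of requirements is needed.

This step, Proposition~\ref{prop:key}, is the main new ingredient. Maximizing a set of represented formulas is an idea familiar from the fundamental order of Lascar and Poizat \cite{LP}. The use of somewhere dense sets to obtain heirs, the two families of cones that carry the ultrafilters, and the computation of their Morley sequences come from \cite[Prop.~1.5]{NCTP} and \cite[Prop.~3.9]{Weaves}. For the first implication we use the doubling construction of \cite[Thm.~2.6]{Weaves}, arranged so that one lemma replaces its four cases.

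\section{Combs and weaves}

Let $2^2=\{0,1\}\times\{0,1\}$. We use the combs of \cite[Def.~1.3]{Weaves} with $n=1$, and allow both finite and infinite sequences as indices. We write $\sigma\succeq\tau$ if $\sigma$ extends or equals $\tau$.

\begin{defn}\label{defn:comb}
Let $\sigma\in(2^2)^{\leq\omega}$ and $B\subseteq(2^2)^{\leq\omega}$. We say that $\sigma$ is
\begin{itemize}
\item \emph{narrowly below} $B$ if, for some finite $\tau$ and some $i<2$, $\sigma$ extends $\tau\concat(i,0)$ and all members of $B$ extend $\tau\concat(i,1)$;
\item \emph{narrowly left of} $B$ if, for some finite $\tau$ and some $j<2$, $\sigma$ extends $\tau\concat(0,j)$ and all members of $B$ extend $\tau\concat(1,j)$;
\item \emph{widely left of} $B$ if, for some finite $\tau$, $\sigma$ extends $\tau\concat(0,0)$ or $\tau\concat(0,1)$ and each member of $B$ extends $\tau\concat(1,0)$ or $\tau\concat(1,1)$.
\end{itemize}
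A finite sequence of indices is an \emph{up-comb} if each term but the last is narrowly below the set of later terms. \emph{Right-combs} and \emph{wide right-combs} are defined in the same way from the second and third relations.\footnote{Read literally, the recursion in \cite[Def.~1.3]{Weaves} permits a wide step only at the first term. The resulting notion of strong weave lies between our weaves and our strong weaves, so Theorem~\ref{thm:main} covers that reading too.}
\end{defn}

\begin{defn}
Fix $k<\omega$ and $\varphi(x,y)$. A \emph{weave on $X\subseteq(2^2)^{\leq\omega}$} is a family $(b_\sigma:\sigma\in X)$ such that $(\varphi(x,b_{\sigma_i}):i<\ell)$ is $k$-inconsistent for each up-comb $(\sigma_i:i<\ell)$ in $X$ and consistent for each right-comb in $X$. It is \emph{strong} if consistency also holds for wide right-combs. A (strong) weave on $(2^2)^\omega$ is called a \emph{(strong) $(k,1,1)$-weave of depth $\omega$} for $\varphi$. We say that $T$ has one if there is one for some $\varphi$.
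\end{defn}

Being a weave on $X$, or a strong weave on $X$, is expressed by a partial type in the variables $(y_\sigma:\sigma\in X)$.

\section{Strong weaves from a failure of Kim's lemma}

In this section, fix $A$, $b$, and types $p(y),q(y)\supseteq\tp(b/A)$, each of which is $A$-bi-invariant or semi-reliably $A$-invariant. Call a finite tuple $\bar c=(c_i:i\in I)$ of realizations of $\tp(b/A)$ \emph{good} if, for each semi-reliably invariant $s\in\{p,q\}$, the partial type $\tp(\bar c/A)\cup\bigcup_{i\in I}s(y_i)$ has a semi-reliably $A$-invariant extension. The one-term tuple $(b)$ is good.

\begin{lem}\label{lem:double}
If $\bar c$ is good and $s\in\{p,q\}$, then there is $\bar c'\equiv_A\bar c$ such that $\bar c'\bar c$ is good and each $c'_i$ realizes $s\res A\bar c$.
\end{lem}
\begin{proof}
If $s$ is semi-reliably invariant, take the extension $t$ given by goodness and let $\bar c'\models t\res A\bar c$.

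Otherwise $s$ is bi-invariant. Take $e\models s\res A\bar c$ and an $A$-invariant type $t\supseteq\tp(\bar c/Ae)$. An $A$-automorphism taking a realization of $t\res A\bar c$ to $\bar c$ takes $\bar c$ to some $\bar c'$ with $\bar c\models t\res A\bar c'$. Now $c'_i\equiv_A e$, and $\bar c$ realizes both $t\res Ac'_i$ and $t\res Ae$. Since $t$ is invariant, $c'_i\equiv_{A\bar c}e$, so $c'_i\models s\res A\bar c$.

In both cases $\bar c'\equiv_A\bar c$, and either $\bar c'\indi_A\bar c$ or $\bar c\indi_A\bar c'$. Applying the definition of semi-reliability, with $n=2$, to each type witnessing that $\bar c$ is good shows that $\bar c'\bar c$ is good.
\end{proof}

\begin{prop}\label{prop:forward}
If $\varphi(x,b)$ $k$-divides along $p$ and does not divide along $q$, then there is a strong $(k,1,1)$-weave of depth $\omega$ for $\varphi$.
\end{prop}
\begin{proof}
By induction on $d<\omega$, we find a good family $(b_\sigma:\sigma\in(2^2)^d)$ such that, writing $b_B$ for $(b_\rho:\rho\in B)$,
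\begin{itemize}
\item[(U)] if $\sigma$ is narrowly below $B$, then $b_\sigma\models p\res Ab_B$, and
\item[(R)] if $\sigma$ is widely left of $B$, then $b_\sigma\models q\res Ab_B$.
\end{itemize}
For $d=0$, take $(b)$. Given a family $\bar c^{11}$ for $d$, apply Lemma~\ref{lem:double} to $\bar c^{11}$ and $p$ to get a copy $\bar c^{10}$. Then apply it to $\bar c^{10}\bar c^{11}$ and $q$ to get a copy $\bar c^{00}\bar c^{01}$. Put $b_{(i,j)\concat\sigma}=c^{ij}_\sigma$. This family is good. Each entry of $\bar c^{i0}$ realizes $p\res A\bar c^{i1}$, and each entry of $\bar c^{00}\bar c^{01}$ realizes $q\res A\bar c^{10}\bar c^{11}$. This gives (U) and (R) when the witness $\tau$ in Definition~\ref{defn:comb} is empty. When $\tau$ is nonempty, all the parameters concerned lie in a single $\bar c^{ij}\equiv_A\bar c^{11}$, and the induction hypothesis applies.

By (U) and (R), up-combs index reverse Morley sequences of $p$, and wide right-combs index reverse Morley sequences of $q$. So we have a strong weave on $(2^2)^d$ for every $d$. Any finitely many combs in $(2^2)^\omega$ remain combs of the same kinds when their terms are truncated to a large enough length $d$. Compactness now gives a strong weave on $(2^2)^\omega$.
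\end{proof}

\section{The converse}

Fix $k$ and $\varphi$. Let $W=(2^2)^{<\omega}$, and for $\tau\in W$ let $[\tau]=\{\sigma\in W:\sigma\succeq\tau\}$ be the cone above $\tau$. A set $D\subseteq W$ is \emph{dense above $\tau$} if it meets $[\sigma]$ for every $\sigma\in[\tau]$, and \emph{somewhere dense} if this holds for some $\tau$. It is \emph{dense open} if it meets every cone and is closed under extension. Let $\nu_n$ be the sequence of $n$ copies of $(1,1)$, and put
\[
V_n=[\nu_n],\qquad U_n=[\nu_n\concat(1,0)],\qquad R_n=[\nu_n\concat(0,1)].
\]
Thus $W=V_0\supseteq V_1\supseteq\cdots$ and $\bigcap_nV_n=\varnothing$. We begin with the standard embedding of a tree in a somewhere dense subset.

\begin{lem}\label{lem:embed}
If $(b_\sigma:\sigma\in W)$ is a weave and $D\subseteq V_n$ is somewhere dense, then there is $f:W\to W$ such that $f$ is the identity outside $V_n$, $f$ maps $V_n$ into $D$, and $(b_{f(\sigma)}:\sigma\in W)$ is a weave.
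\end{lem}
\begin{proof}
Let $D$ be dense above $\tau$. Let $f$ be the identity outside $V_n$, and choose $f(\nu_n)\in D\cap[\tau]$. Recursively, for $\sigma\in V_n$ and $u\in2^2$, choose $f(\sigma\concat u)\in D\cap[f(\sigma)\concat u]$. Since $f(\nu_n)\succeq\nu_n$, we have $f(\sigma\concat u)\succeq f(\sigma)\concat u$ for all $\sigma\in W$ and $u\in 2^2$. Hence $\rho\succeq\sigma\concat u$ implies $f(\rho)\succeq f(\sigma)\concat u$. So $f$ takes up-combs to up-combs and right-combs to right-combs.
\end{proof}

\begin{prop}\label{prop:key}
If there is a weave on $W$, then there are a model $M$ and a weave $(b_\sigma:\sigma\in W)$ in $M$ such that, for every formula $\psi(y,z)$ over $M$ (with $z$ possibly empty), the following holds for some $n$.
\begin{itemize}
\item[$(\ast)$] If $\{\sigma\in V_n:{}\models\psi(b_\sigma,c)\}$ is somewhere dense for some $c\in\Mb$, then there is $c'\in M$ such that $\models\psi(b_\sigma,c')$ for all $\sigma\in V_n$.
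\end{itemize}
\end{prop}
\begin{proof}
We build increasing chains of models $M_n$ and partial types $r_n(y)$ over $M_n$, together with weaves $(b^n_\sigma:\sigma\in W)$ in $M_n$, such that $b^n_\sigma\models r_n$ for all $\sigma\in V_n$. Start with any weave on $W$, any model containing it, and $r_0=\varnothing$.

At stage $n$, for a set $\Psi$ of formulas $\psi(y,z)$ over $M_n$, let $\Sigma_n(\Psi)$ be the partial type in variables $(y_\sigma:\sigma\in W)$ and $(z_\psi:\psi\in\Psi)$ which says that
\begin{itemize}
\item $(y_\sigma:\sigma\in W)$ is a weave,
\item $y_\sigma=b^n_\sigma$ for all $\sigma\notin V_n$, and
\item $r_n(y_\sigma)\cup\{\psi(y_\sigma,z_\psi):\psi\in\Psi\}$ holds for all $\sigma\in V_n$.
\end{itemize}
The current weave realizes $\Sigma_n(\varnothing)$. By compactness and Zorn's lemma, there is a maximal set $\Psi_n$ such that $\Sigma_n(\Psi_n)$ is consistent. Let $(b^{n+1}_\sigma:\sigma\in W)$ and $(c_\psi:\psi\in\Psi_n)$ realize it, let $M_{n+1}\succeq M_n$ contain these tuples, and put
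\[
r_{n+1}=r_n\cup\{\psi(y,c_\psi):\psi\in\Psi_n\}.
\]
Then $b^{n+1}_\sigma\models r_{n+1}$ for all $\sigma\in V_n$, and in particular for all $\sigma\in V_{n+1}$.

Let $M=\bigcup_nM_n$. For $\sigma\in V_m\setminus V_{m+1}$, the value $b^n_\sigma$ is the same for all $n>m$; call it $b_\sigma$. Combs are finite, so $(b_\sigma:\sigma\in W)$ is a weave. For each $n$ we have
\[
b_\sigma=b^n_\sigma\ \text{ if }\sigma\notin V_n,\qquad\qquad b_\sigma\models r_{n+1}\ \text{ if }\sigma\in V_n.
\]

Given $\psi(y,z)$, choose $n$ such that $\psi$ is over $M_n$, and suppose that $D=\{\sigma\in V_n:{}\models\psi(b_\sigma,c)\}$ is somewhere dense. Take $f$ as in Lemma~\ref{lem:embed}. The weave $(b_{f(\sigma)}:\sigma\in W)$ agrees with $(b^n_\sigma:\sigma\in W)$ outside $V_n$, and its entries on $V_n$ satisfy $r_{n+1}(y)\cup\{\psi(y,c)\}$. So $\Sigma_n(\Psi_n\cup\{\psi\})$ is consistent. By maximality $\psi\in\Psi_n$, and we may take $c'$ to be the tuple $c_\psi$ chosen at stage $n$.
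\end{proof}

\begin{prop}\label{prop:converse}
If there is a $(k,1,1)$-weave of depth $\omega$ for $\varphi$, then there are a model $M$, a tuple $b$, and heir-coheirs $p,q\supseteq\tp(b/M)$ over $M$ such that $\varphi(x,b)$ $k$-divides along $p$ and does not divide along $q$.
\end{prop}
\begin{proof}
Extending each $\sigma\in W$ to an infinite sequence preserves combs, so there is a weave on $W$. Take $M$ and $(b_\sigma:\sigma\in W)$ from Proposition~\ref{prop:key}.

A finite intersection of dense open sets is dense open, and so meets every cone. Hence there is an ultrafilter $\Uc$ on $W$ containing all dense open sets and all the sets $\bigcup_{m\geq n}U_m$. Choose $\Rc$ in the same way, with $R_m$ in place of $U_m$. Both ultrafilters contain every $V_n$. All their members are somewhere dense: if $D$ is not somewhere dense, then $\{\sigma:[\sigma]\cap D=\varnothing\}$ is dense open and disjoint from $D$. Define global types, finitely satisfiable in $M$, by
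\[
\theta(y)\in p\iff\{\sigma:{}\models\theta(b_\sigma)\}\in\Uc,\qquad\quad
\theta(y)\in q\iff\{\sigma:{}\models\theta(b_\sigma)\}\in\Rc.
\]

Suppose that $\psi(y,z)$ is over $M$ and $\psi(y,c)\in p\cup q$. The set in $(\ast)$ belongs to $\Uc$ or to $\Rc$, so it is somewhere dense. Thus $(\ast)$ gives $c'\in M$ with $\psi(y,c')\in p\cap q$. This shows that $p$ and $q$ are heir-coheirs and, taking $z$ empty, that $p\res M=q\res M$. Let $b$ realize this restriction.

Now let $(a_0,\dots,a_{\ell-1})$ be a reverse Morley sequence of $p$ over $M$ satisfying a formula $\theta(y_0,\dots,y_{\ell-1})$ over $M$. We replace $a_0,a_1,\dots$ in turn by tuples $b_{\sigma_0},b_{\sigma_1},\dots$, with $\sigma_i\in U_{n_i}$ and $n_0<n_1<\cdots$, keeping $\theta$ true. This is possible because at step $i$ the formula
\[
\theta(b_{\sigma_0},\dots,b_{\sigma_{i-1}},y,a_{i+1},\dots,a_{\ell-1})
\]
belongs to $\tp(a_i/Ma_{>i})\subseteq p$, and every $\bigcup_{m\geq n}U_m$ belongs to $\Uc$. Each $\sigma_i$ extends $\nu_{n_i}\concat(1,0)$ and the later terms extend $\nu_{n_i}\concat(1,1)$. So $\theta$ holds of the parameters along an up-comb. As $\exists x\bigwedge_{i<k}\varphi(x,y_i)$ holds along no up-comb, $\varphi(x,b)$ $k$-divides along $p$.

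The same replacement with $\sigma_i\in R_{n_i}$ shows that a formula true of a reverse Morley sequence of $q$ holds along a right-comb. For every $\ell$, the formula $\neg\exists x\bigwedge_{i<\ell}\varphi(x,y_i)$ holds along no right-comb. So $\varphi(x,b)$ does not divide along $q$.
\end{proof}

\begin{thm}[{Hanson \cite[Thm.~3.10]{Weaves}}]\label{thm:main}
Let $T$ be a complete theory and let $k<\omega$. The following conditions on $T$ are equivalent.
\begin{enumerate}
\item $(k,\Xc,\Xc)$--Kim's lemma holds, where $\Xc$ consists of the types that are bi-invariant or semi-reliably invariant.
\item $(k$, bi-invariant, bi-invariant$)$--Kim's lemma holds.
\item $(k$, heir-coheir, heir-coheir$)$--Kim's lemma holds over models.
\item There is no $(k,1,1)$-weave of depth $\omega$.
\item There is no strong $(k,1,1)$-weave of depth $\omega$.
\end{enumerate}
\end{thm}
\begin{proof}
The implications (1)$\Rightarrow$(2) and (4)$\Rightarrow$(5) are trivial. If $p$ is an heir-coheir over $M$ and $b\models p\res Mc$, then $\tp(c/Mb)$ is finitely satisfiable in $M$, so $c\indi_M b$. Thus heir-coheirs are bi-invariant, which gives (2)$\Rightarrow$(3). Proposition~\ref{prop:converse} gives (3)$\Rightarrow$(4), and Proposition~\ref{prop:forward} gives (5)$\Rightarrow$(1).
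\end{proof}

Since $W$ is countable, the models $M_n$ can all be chosen of any given infinite cardinality $\lambda\geq|T|$. So we also recover the conclusion $|M|=\lambda$ of \cite[Prop.~3.9]{Weaves}.

Finally, Proposition~\ref{prop:key} uses only two properties of weaves: they are defined by a partial type, and they are preserved under reindexing by any $f$ with $f(\sigma\concat u)\succeq f(\sigma)\concat u$. Trees on $2^{<\omega}$ witnessing $k$-CTP have both properties, so the proposition holds for them with $V_n=[1^n]$. The cones $[1^n\concat0]$ then give an heir-coheir along which the formula does not divide. A nonprincipal ultrafilter on $\{1^n:n<\omega\}$ gives a coheir, with the same restriction to $M$, along which it $k$-divides. This yields the failure of Kim's lemma in \cite[Props.~1.5 and~3.1]{NCTP} by one argument for all languages.

\end{document}
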